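\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\nind}{\smallskip\noindent}

\title{\bf A short proof of the classification of solutions of an elliptic equation with exponential and gradient reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We give a short proof of the results of Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron on the behaviour of solutions of $-\Delta u=m|\nabla u|^q+e^u$ at an isolated singularity and at infinity. When $|x|^2e^u$ is bounded, Harnack's inequality makes $\ln (C|x|^{-2})-u$ comparable with its spherical average, and the growth of this average decides the behaviour of $u$. One argument serves at the origin for $1<q<2$ and at infinity for $q>2$, and the radial theorems are corollaries. We also obtain the exact limit at a strong singularity, without assuming that $u$ is bounded from above.}

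\tableofcontents

\section{Introduction}

This article is concerned with the solutions of
\begin{equation}\label{E}
-\Delta u=m|\nabla u|^q+e^u
\end{equation}
in a punctured ball $B_{r_0}\setminus\{0\}$ or in an exterior domain $B_{r_0}^c$ of $\R^N$, where $m>0$, $q>1$ and $N\geq2$. Two simpler equations compete in \eqref{E}. The {\it Emden-Chandrasekhar equation} $-\Delta u=e^u$ has the solutions $-2\ln r+\omega(\sigma)$, in spherical coordinates $(r,\sigma)$, where
\begin{equation}\label{sph}
\M(\omega):=\Delta'\omega+e^\omega-2(N-2)=0\quad\text{on }S^{N-1}
\end{equation}
and $\Delta'$ is the Laplace-Beltrami operator. The {\it viscous Hamilton-Jacobi equation} $-\Delta u=m|\nabla u|^q$ has, if $q<\frac N{N-1}$ or $q>2$, the solution $-\Lambda r^{-\beta}$, where
$$
\beta=\frac{2-q}{q-1},\qquad \kappa=N-2-\beta=\frac{(N-1)q-N}{q-1},\qquad
\Lambda=\frac1{|\beta|}\left(\frac{|\kappa|}m\right)^{\frac1{q-1}}.
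$$

The case $m=0$ goes back to \cite{BV91}, and the case $m<0$ is treated in \cite{BVa,BVb}. For $m>0$ the behaviour of solutions was described by Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV}. We reprove their removability theorem \cite[Theorem 1.5]{BGV} and their classification \cite[Theorems 1.8--1.12]{BGV}. Their constructions of solutions with a prescribed behaviour are not our subject.

As in \cite{BGV}, solutions and supersolutions are $C^1$ functions satisfying \eqref{E}, or the inequality $\geq$, in the sense of distributions. Since $\xi\mapsto|\xi|^q$ has a locally H\"older continuous gradient, solutions are $C^3$ by elliptic regularity. A bar denotes the spherical average, and $c_N=(N-2)|S^{N-1}|$.

For $q>2$ isolated singularities are removable.

\begin{theorem}\label{T1}
Let $N\geq2$, $q>2$ and let $u$ solve \eqref{E} in $B_{r_0}\setminus\{0\}$. There exist $C=C(N,q,m)$ and $C'=C'(N,q,m,r_0)$ such that, for $x,y\in B_{r_0/2}\setminus\{0\}$,
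\begin{equation}\label{rem}
|\nabla u(x)|\leq C\big(1+|x|^{-\frac1{q-1}}\big),\qquad |u(x)-u(y)|\leq C'|x-y|^{\frac{q-2}{q-1}},
\end{equation}
and $u$ extends to a continuous distributional solution in $B_{r_0}$.
\end{theorem}

The term $1$ in \eqref{rem} does not appear in the statement of \cite{BGV}, although it is present in its proof. It can be absorbed if $C$ is allowed to depend on an upper bound for $r_0$. Section \ref{ex} shows that this dependence is necessary.

The main result is the following classification.

\begin{theorem}\label{T2}
Let $N\geq3$, $1<q<2$ and let $u$ solve \eqref{E} in $B_{r_0}\setminus\{0\}$, with $|x|^2e^u$ bounded near $0$. Exactly one of the following holds as $r=|x|\to0$.

\nind 1- There is a solution $\omega\in C^2(S^{N-1})$ of \eqref{sph} such that
\begin{equation}\label{EC}
u(r,\sigma)+2\ln r\to\omega(\sigma)\quad\text{and}\quad ru_r(r,\sigma)\to-2\quad\text{uniformly on }S^{N-1}.
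\end{equation}
2- $u$ extends to a classical solution in $B_{r_0}$.

\nind 3- $q<\frac N{N-1}$ and $|x|^{N-2}u(x)\to\gamma$ for some real $\gamma<0$.

\nind 4- $q<\frac N{N-1}$ and
\begin{equation}\label{HJ}
r^\beta u(r,\sigma)\to-\Lambda\quad\text{uniformly on }S^{N-1}.
\end{equation}
In case 4, $|\nabla u|^q$ is not integrable near $0$. In the other cases it is, and, with $\gamma=0$ in cases 1 and 2,
\begin{equation}\label{dirac}
-\Delta u=m|\nabla u|^q+e^u+c_N\gamma\delta_0\quad\text{in }\mathcal D'(B_{r_0}).
\end{equation}
\end{theorem}

This contains \cite[Theorems 1.8 and 1.9]{BGV}. Indeed, $|x|^2e^u\to0$ in cases 2--4, so a positive lower bound on $|x|^2e^u$ leaves only case 1. If $|\nabla u|^q$ is integrable near $0$ we are in cases 1--3, and $\gamma=0$ means case 1 or 2, where $u$ is bounded from below near $0$. If it is not integrable we are in case 4, and $|x|^{N-2}u\to-\infty$ since $\beta>N-2$. There the limit \eqref{HJ} sharpens the two-sided bound given in \cite{BGV} for solutions bounded from above.

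At infinity only two behaviours remain.

\begin{theorem}\label{T3}
Let $N\geq3$, $q>2$ and let $u$ solve \eqref{E} in $B_{r_0}^c$, with $|x|^2e^u$ bounded at infinity. As $r\to\infty$, either \eqref{EC} holds for a solution $\omega$ of \eqref{sph}, or \eqref{HJ} holds.
\end{theorem}

The second alternative occurs exactly when $\liminf|x|^2e^u=0$, so this is \cite[Theorem 1.11]{BGV}, where the upper bound is assumed in the sentence preceding the statement. The radial results \cite[Theorems 1.10 and 1.12]{BGV} require no separate analysis.

\begin{corollary}\label{C}
For radial solutions, Theorems \ref{T2} and \ref{T3} hold with no assumption on $|x|^2e^u$, and $e^\omega=2(N-2)$ in \eqref{EC}. In case 2 of Theorem \ref{T2} one has $u_r(0)=0$, and every real value of $u(0)$ is taken by some local solution.
\end{corollary}

The proofs in \cite{BGV} rely on the isotropy estimates of \cite{BVa}, the Brezis-Lions lemma and the convergence theorem of Huang and Tak\'a\v c \cite{HT}. The radial case uses in addition dynamical systems of order two and three. We replace these by a study of the single function $w=C-2\ln r-u\geq1$, which is comparable with $\bar w$. If $\bar w$ grows fast, one explicit barrier gives \eqref{HJ}. If it grows at most logarithmically, a scalar linear differential equation shows that $w$ is bounded or that $u$ is regular. The only other possibility is case 3. Apart from linear elliptic theory, the one result we quote is Simon's gradient inequality \cite{Si}, on which the approach of \cite{BGV} also rests. It is used only to show that the limit $\omega$ is unique.

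Several ingredients are borrowed. Bernstein's method for such equations is due to Lions \cite{Li} and is used in \cite{BVa,BGV}. The integration of the inequality for $r^{N-1}\bar u_r$ and the comparison with radial Hamilton-Jacobi solutions occur in \cite{BGV}; see also \cite{BGV14}. Harnack's inequality on spheres is used in \cite{BVa,BGV} for solutions bounded on one side. The modified energy of Section \ref{conv} follows Haraux and Jendoubi \cite{HJ}, and \cite{CJ,HT} for the forcing term. The simplification comes from applying Harnack's inequality to $w$, from the logarithmic correction in the barrier \eqref{psi}, and from the implication \eqref{key}.

\section{A priori estimates}

\subsection{Spherical averages of supersolutions}

\begin{lemma}\label{L1}
Let $N\geq2$, $q>1$, let $u$ be a supersolution of \eqref{E} in $B_{r_0}\setminus\{0\}$ (resp.\ $B_{r_0}^c$), and set $W=-r^{N-1}\bar u_r$.

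\nind 1- $W$ is increasing, and $r^2e^{\bar u}$ is bounded as $r\to0$ (resp.\ $r\to\infty$).

\nind 2- In the punctured ball, assume that $W$ takes a negative value. Then $\kappa<0$ (resp.\ $\kappa>0$), and for small (resp.\ large) $r$,
\begin{equation}\label{mean}
|\bar u_r|\leq\left(\frac{|\kappa|}m\right)^{\frac1{q-1}}r^{-\frac1{q-1}}.
\end{equation}
\end{lemma}

\begin{proof}
1- By Jensen's inequality,
\begin{equation}\label{flux}
W_r\geq r^{N-1}e^{\bar u}+mr^{(N-1)(1-q)}|W|^q
\end{equation}
in the sense of distributions. So $W$ is increasing, and \eqref{flux} holds almost everywhere. Where $W\leq0$, $\bar u$ is nondecreasing. If this happens near $0$, $\bar u$ is bounded from above there. It cannot happen near infinity, as \eqref{flux} would give $W\to\infty$. In the remaining case $W>0$ for small (resp.\ large) $r$. Then $\bar u$ decreases, and \eqref{flux} integrated on $(s/2,s)$ gives $W(s)\geq cs^Ne^{\bar u(s)}$, that is, $(e^{-\bar u})'(s)\geq cs$. Integrating on $(r/2,r)$ we get $e^{-\bar u(r)}\geq c'r^2$.

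2- For small (resp.\ large) $r$, the function $|W|^{1-q}$ is positive and decreases as $r\to0$ (resp.\ $r\to\infty$). Hence \eqref{flux} gives
$$
|W(r)|^{1-q}\geq(q-1)m\int s^{-(q-1)\kappa-1}ds,
$$
the integral being over $(0,r)$ (resp.\ $(r,\infty)$). Its convergence gives the sign of $\kappa$. The right-hand side then equals $\frac m{|\kappa|}r^{-(q-1)\kappa}$, which yields \eqref{mean}.
\end{proof}

\noindent{\it Remark.} If $q<2$, \eqref{mean} would make $\bar u$ bounded at infinity, against assertion 1. So no supersolution exists in an exterior domain. If $q>2$, then $-\frac12\Lambda r^{-\beta}-B$ is a supersolution in $B_{r_0}^c$ for large $B$. With the lemma, this also recovers \cite[Theorem 1.1]{BGV}.

\subsection{The gradient estimate and the proof of Theorem \ref{T1}}

\begin{lemma}\label{L2}
Let $N\geq2$, $q>1$ and let $u$ solve \eqref{E} near $\overline B_\rho(x)$. With $C=C(N,q,m)$,
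$$
|\nabla u(x)|^{q-1}\leq C\Big(\rho^{-1}+\max_{\overline B_\rho(x)}e^{u/2}\Big),
\qquad\text{and}\qquad
|\nabla u(x)|^{q-1}\leq C(\rho^{-1}+1)\quad\text{if }q>2.
$$
\end{lemma}

\begin{proof}
Put $p=|\nabla u|$ and, where $p>0$, $h=\ln p$. We use the identity $\frac12\Delta p^2=|D^2u|^2+\nabla u\cdot\nabla\Delta u$, the inequality $N|D^2u|^2\geq(\Delta u)^2\geq m^2p^{2q}+2mp^qe^u$, and \eqref{E}. After division by $p^2$ they give
$$
\frac{m^2}Np^{2(q-1)}\leq\Delta h+2|\nabla h|^2+mq\,p^{q-1}|\nabla h|+\Big(1-\frac{2m}Np^{q-2}\Big)e^u.
$$
Let $\eta=\rho^2-|\cdot-x|^2$, and let $y$ maximise $\eta p^{q-1}$ in $\overline B_\rho(x)$. We may assume that the maximum is positive. Then $(q-1)h+\ln\eta$ has an interior maximum at $y$, so $|\nabla h|\leq C\rho/\eta$ and $\Delta h\leq C\rho^2/\eta^2$ there. By Young's inequality,
$$
\frac{m^2}{2N}\big(\eta p^{q-1}\big)^2\leq C\rho^2+\eta^2\Big(1-\frac{2m}Np^{q-2}\Big)e^u\quad\text{at }y.
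$$
Since $\rho^2p^{q-1}(x)\leq(\eta p^{q-1})(y)$ and $\eta\leq\rho^2$, the first estimate follows. If $q>2$, either the last term is nonpositive or $p(y)^{q-2}<\frac N{2m}$. In both cases $(\eta p^{q-1})(y)\leq C(\rho+\rho^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{L2} with $\rho=|x|/2$ gives the gradient bound. The integral of $|x|^{-\frac1{q-1}}$ along a segment of length $d$ is at most $\int_{-d/2}^{d/2}|s|^{-\frac1{q-1}}ds=Cd^{\frac{q-2}{q-1}}$. This gives the H\"older bound when $[x,y]$ avoids $0$, and by continuity in general. Finally $|\nabla u|^q$ is integrable near $0$ because $\frac q{q-1}<N$, and $\epsilon^{N-1}\max_{|x|=\epsilon}|\nabla u|\to0$. Green's formula outside $B_\epsilon$, with $\epsilon\to0$, gives \eqref{E} in $\mathcal D'(B_{r_0})$.
\end{proof}

\subsection{Harnack's inequality}

From here to the end of Section \ref{end}, $u$ satisfies the assumptions of Theorem \ref{T2} or of Theorem \ref{T3}. We put $r_*=0$ if $q<2$ and $r_*=\infty$ if $q>2$. In both cases $r^{2-q}\to0$ and $r^{-\beta}/|\ln r|\to\infty$ as $r\to r_*$. Estimates are meant for $r=|x|$ close to $r_*$, and the positive constants $c,C$ may depend on $u$. Fix $K$ such that $r^2e^u\leq K$, and set
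$$
w=1+\ln K-2\ln r-u,\qquad\text{so that}\quad w\geq1\quad\text{and}\quad r^2e^u=Ke^{1-w}.
$$

\begin{lemma}\label{L3}
There holds
\begin{equation}\label{har}
|\nabla u|\leq Cr^{-\frac1{q-1}},\qquad c\,\bar w(r)\leq w\leq C\bar w(r),\qquad r|\nabla u|\leq C\bar w(r).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{L2} with $\rho=r/2$. It says that $b=m|\nabla u|^{q-2}\nabla u$, taken as $0$ where $\nabla u=0$, satisfies $|b|\leq C/r$. By \eqref{E},
$$
\Delta w+b\cdot\nabla w=e^u-2(N-2+b\cdot x)r^{-2}=O(r^{-2}).
$$
As $w\geq1$, the right-hand side can be written $dw$ with $|d|\leq Cr^{-2}$. Thus $y\mapsto w(ry)$ is a positive solution in $\{\frac12<|y|<2\}$ of a linear equation whose principal part is $\Delta$ and whose other coefficients are bounded independently of $r$. By Harnack's inequality \cite[Theorem 8.20]{GT}, its maximum on $\{\frac23\leq|y|\leq\frac32\}$ is at most $C$ times its minimum there. The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} with $p>N$ then bounds its gradient on $\{|y|=1\}$ by $C\bar w(r)$.
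\end{proof}

\section{Local behaviour of solutions}

As $r\to r_*$ exactly one of the following occurs:

\nind (I) $\bar w=O(|\ln r|)$;

\nind (II) $\bar w/(|\ln r|+r^{2-N})$ is unbounded;

\nind (III) $q<2$ and $\bar w=O(r^{2-N})$, but (I) fails.

\smallskip
Suppose that $q<2$ and (I) fails. Then $W$ takes a negative value, for otherwise $\bar u$ would be nonincreasing, hence bounded from below near $0$. As $W$ is increasing, $W\leq-c$ near $0$. With Lemma \ref{L1} we obtain
\begin{equation}\label{neg}
q<\tfrac N{N-1}\quad\text{and}\quad\bar u\leq-cr^{2-N}.
\end{equation}
So whenever (I) fails, be it for $q<2$ or $q>2$, $\kappa$ has the sign of $q-2$ and \eqref{mean} holds. By integration,
\begin{equation}\label{up}
-\bar u(r)\leq\Lambda r^{-\beta}+C.
\end{equation}

\subsection{Solutions of fast growth}

\begin{proposition}\label{P1}
In case (II), \eqref{HJ} holds as $r\to r_*$.
\end{proposition}

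\begin{proof}
The function $U=-u$ satisfies $\Delta U-m|\nabla U|^q=e^u\leq Kr^{-2}$. Fix $\theta\in(0,1)$ and let $A=\frac{K+1}{N-2}$. Take $R$ so close to $r_*$ that $m(1-\theta)^{1-q}A^qr^{2-q}<1$ for $r$ between $R$ and $r_*$. For such $r$ and for $\lambda>0$ set
$$
V_\lambda(r)=\left|\int_R^r\Big(\lambda+\frac m{|\kappa|}s^{-(q-1)\kappa}\Big)^{-\frac1{q-1}}s^{1-N}ds\right|.
$$
The derivative $V_\lambda'$ has the sign of $\kappa$, and differentiating $(r^{N-1}|V_\lambda'|)^{1-q}$ shows that $\Delta V_\lambda=m|\nabla V_\lambda|^q$. Moreover $V_\lambda=O(1+r^{2-N})$, and $V_\lambda\uparrow\Lambda(r^{-\beta}-R^{-\beta})$ as $\lambda\downarrow0$. Our barrier is
\begin{equation}\label{psi}
\psi=\theta V_\lambda+A\ln(r/R).
\end{equation}
By convexity $|\nabla\psi|^q\leq\theta|\nabla V_\lambda|^q+(1-\theta)^{1-q}A^qr^{-q}$, whence
$$
\Delta\psi-m|\nabla\psi|^q\geq(K+1)r^{-2}-m(1-\theta)^{1-q}A^qr^{-q}>Kr^{-2}.
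$$
It follows that $U-\psi$ has no interior local minimum, since at such a point $\nabla U=\nabla\psi$ and $\Delta U\geq\Delta\psi$.

By \eqref{har}, $U-\psi\geq c\bar w-C_\lambda(|\ln r|+r^{2-N})$. So (II) provides $r_n\to r_*$ with $\min_{|x|=r_n}(U-\psi)\to\infty$. The minimum principle in the annuli between $R$ and $r_n$ gives $U\geq\psi+\min_{|x|=R}U$. Letting $\lambda\to0$, then $r\to r_*$, then $\theta\to1$, we find
$$
\liminf_{r\to r_*}\ \min_{S^{N-1}}r^\beta U(r,\cdot)\geq\Lambda.
$$
Together with \eqref{up}, this shows that $r^\beta U(r,\cdot)\to\Lambda$ in $L^1(S^{N-1})$. These functions are uniformly Lipschitz by the first bound in \eqref{har}, so the convergence is uniform.
\end{proof}

\subsection{Solutions of logarithmic growth}

Let $t=\ln r$ and $g=mr^2|\nabla u|^q$. In case (I), the last bound in \eqref{har} gives
\begin{equation}\label{g}
0\leq g\leq Cr^{2-q}|\ln r|^q\leq Ce^{-\delta|t|},\qquad\delta=\tfrac12|q-2|.
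\end{equation}

\begin{proposition}\label{P2}
In case (I), either $w$ is bounded, or $q<2$ and $r^2e^u\leq Cr^\epsilon$ for some $\epsilon>0$.
\end{proposition}

\begin{proof}
Put $\Phi=-r\bar u_r=r^{2-N}W$, and let $F$ be the spherical average of $r^2e^u+g$. By \eqref{E}, \eqref{har} and \eqref{g},
$$
\bar w_t=\Phi-2,\qquad\Phi_t+(N-2)\Phi=F,\qquad0\leq F\leq Ce^{-c\bar w}+Ce^{-\delta|t|}.
$$
In particular $F$ is bounded, and so is $\Phi$. For $q>2$ this follows by integrating forward in $t$. For $q<2$ the monotone function $W$ tends to $0$ with $r$, since otherwise $|\bar u|\geq cr^{2-N}$, against (I). Hence $W=\int_0^rs^{N-3}F\,ds=O(r^{N-2})$.

Let $L$ bound both $|\Phi|$ and $|\bar w_t|$, and fix $\ell>0$ with $Le^{-(N-2)\ell}\leq\frac12$. On $[t-\ell,t]$ we have $\bar w\geq\bar w(t)-L\ell$. Therefore
$$
\Phi(t)=e^{-(N-2)\ell}\Phi(t-\ell)+\int_{t-\ell}^te^{-(N-2)(t-s)}F(s)\,ds\leq\tfrac12+Ce^{-c\bar w(t)}+Ce^{-\delta|t|}.
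$$
Consequently there exist $M$ and $T$ such that
\begin{equation}\label{key}
|t|\geq T\ \text{ and }\ \bar w(t)\geq M\quad\Longrightarrow\quad\bar w_t(t)\leq-1.
\end{equation}
If $q>2$, this gives $\bar w\leq\max\{M,\bar w(T)\}$ for $t\geq T$. If $q<2$, either $\bar w\leq M$ for all $t\leq-T$, or $\bar w(t_1)>M$ for some $t_1\leq-T$. In the latter case \eqref{key} gives $\bar w(t)\geq M+t_1-t$ for all $t\leq t_1$. We conclude by \eqref{har} and $r^2e^u=Ke^{1-w}$.
\end{proof}

\subsection{Convergence when $w$ is bounded}\label{conv}

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(S^{N-1})$. The operator $-\M$ is the gradient of
$$
J(\phi)=\int_{S^{N-1}}\Big(\tfrac12|\nabla'\phi|^2-e^\phi+2(N-2)\phi\Big)dS,
$$
whose integrand is analytic and is uniformly convex in $\nabla'\phi$. The \L ojasiewicz-Simon inequality \cite[Theorem 3]{Si} reads as follows: {\it for each solution $\omega$ of \eqref{sph} there are $\vartheta\in(0,\frac12)$ and a neighbourhood of $\omega$ in $C^{2,1/2}(S^{N-1})$ in which}
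\begin{equation}\label{LS}
|J(\phi)-J(\omega)|^{1-\vartheta}\leq\|\M(\phi)\|.
\end{equation}

\begin{proposition}\label{P3}
If $w$ is bounded, \eqref{EC} holds as $r\to r_*$, for some solution $\omega$ of \eqref{sph}.
\end{proposition}

\begin{proof}
Let $\tau=|\ln r|$, $v(\tau,\sigma)=u(r,\sigma)+2\ln r$ and $a=\pm(N-2)$, with the sign of $q-2$. Then
$$
v_{\tau\tau}+av_\tau+\M(v)=-g=-me^{-|q-2|\tau}\big((v_\tau\mp2)^2+|\nabla'v|^2\big)^{\frac q2}.
$$
By \eqref{har}, $v$ and its first derivatives are bounded. The interior $W^{2,p}$ and Schauder estimates then bound $v$ in $C^3$ for large $\tau$. Using \eqref{g} and Young's inequality we obtain
\begin{align*}
\frac d{d\tau}\,\frac{\frac12\|v_\tau\|^2-J(v)}a&=-\|v_\tau\|^2-\frac{\langle g,v_\tau\rangle}a\leq-\tfrac12\|v_\tau\|^2+Ce^{-2\delta\tau},\\
\frac d{d\tau}\langle\M(v),v_\tau\rangle&=-\|\nabla'v_\tau\|^2+\langle e^vv_\tau,v_\tau\rangle-\langle\M(v),\M(v)+av_\tau+g\rangle\\
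&\leq-\tfrac12\|\M(v)\|^2+C\|v_\tau\|^2+Ce^{-2\delta\tau}.
\end{align*}
Set $D=\|v_\tau\|+\|\M(v)\|+e^{-\delta\tau}$. If $\epsilon>0$ is small and $B$ is large, it follows that
$$
H=\frac{\frac12\|v_\tau\|^2-J(v)}a+\epsilon\langle\M(v),v_\tau\rangle+Be^{-2\delta\tau}
\qquad\text{satisfies}\qquad H_\tau\leq-cD^2.
$$
Being bounded, $H$ decreases strictly to a limit $H_\infty$, and $D^2$ is integrable. As $D$ is Lipschitz, $D\to0$. Since $H=-J(v)/a+O(D^2)$, we get $J(v)\to J_\infty:=-aH_\infty$.

The limit points of $v(\tau,\cdot)$ in $C^{2,1/2}(S^{N-1})$ therefore form a nonempty compact set of solutions of \eqref{sph}, on which $J=J_\infty$. Cover it by finitely many of the neighbourhoods in \eqref{LS}, and let $\vartheta$ be the least of their exponents. For large $\tau$,
$$
0<H-H_\infty\leq C\big(|J(v)-J_\infty|+D^2\big)\leq CD^{\frac1{1-\vartheta}},
\qquad\text{hence}\qquad-\frac d{d\tau}(H-H_\infty)^\vartheta\geq cD.
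$$
So $\|v_\tau\|$ is integrable, and $v(\tau,\cdot)$ converges in $L^2$ to a solution $\omega$ of \eqref{sph}, while $\|v_\tau\|\to0$. Both convergences are uniform by the $C^3$ bound.
\end{proof}

\subsection{Proof of Theorems \ref{T2}, \ref{T3} and of Corollary \ref{C}}\label{end}

\begin{proof}[Proof of Theorem \ref{T3}]
Case (III) does not occur. Case (II) gives \eqref{HJ} by Proposition \ref{P1}, and case (I) gives \eqref{EC} by Propositions \ref{P2} and \ref{P3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The four behaviours exclude one another, since $\beta>N-2$ when $q<\frac N{N-1}$. Put $f=m|\nabla u|^q+e^u$.

{\it Step 1: case (II).} By \eqref{neg} and Proposition \ref{P1} we are in case 4. If $|\nabla u|^q$ were integrable near $0$, so would be $f$. Then $W$ would be bounded and $\bar u=O(r^{2-N})$, against (II).

{\it Step 2: cases (I) and (III).} By \eqref{har}, $u=O(r^{2-N})$. In case (I), $f\leq Cr^{-2}$ by \eqref{g}. In case (III), $f\leq Cr^{-q(N-1)}$ by \eqref{har}, and $q(N-1)<N$ by \eqref{neg}. In both cases $f\leq Cr^{-s}$ for some $s\in(2,N)$. Thus $f$ is integrable on a small ball $B_R$, and
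$$
G(x)=\frac1{c_N}\int_{B_R}|x-y|^{2-N}f(y)\,dy=O(r^{2-s})=o(r^{2-N}).
$$
The function $u-G$ is harmonic in $B_R\setminus\{0\}$ and is $O(r^{2-N})$. Therefore
$$
u=\gamma|x|^{2-N}+G+h,\qquad\gamma\in\R,\quad h\text{ harmonic in }B_R.
$$
This proves \eqref{dirac} and $|x|^{N-2}u\to\gamma$. In case (III), \eqref{neg} gives $\gamma<0$, which is case 3. In case (I), $\gamma=0$, and if $w$ is bounded Proposition \ref{P3} gives case 1.

{\it Step 3: case (I) with $w$ unbounded.} Now $u=G+h$, and Proposition \ref{P2} and \eqref{g} give $f\leq Cr^{-s}$ for some $s\in(1,2)$. For any such $s$, $G$ is bounded and $|\nabla G|\leq Cr^{1-s}$. Hence
$$
f\leq Cr^{-q(s-1)},\qquad\text{where}\quad q(s-1)<s-(2-q).
$$
After finitely many repetitions we reach an exponent $s<1$ (if the value $1$ occurs, enlarge it slightly and repeat once more). Then $f\in L^p(B_R)$ for some $p>N$, so $u=G+h$ is a $C^1$ solution in $B_R$. This is case 2.
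\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
As $u=\bar u$, Lemma \ref{L1} bounds $r^2e^u$, and the theorems apply. The limit $\omega$ is constant, so $e^\omega=2(N-2)$. A radial $C^1$ function has $u_r(0)=0$. Given $u_0\in\R$, the map
$$
p\mapsto r^{1-N}\int_0^rs^{N-1}\Big(m|p(s)|^q+e^{u_0-\int_0^sp}\Big)ds
$$
is a contraction of the unit ball of $C([0,\rho])$ for small $\rho$. Its fixed point gives the regular solution $u=u_0-\int_0^rp$.
\end{proof}

\subsection{An example}\label{ex}

The following solution, which plays no part in the proofs above, justifies the form of Theorems \ref{T1} and \ref{T3}. Let $q>2$, and let $z$ be the regular radial solution of $-\Delta z=\epsilon|\nabla z|^q+e^z$ in the plane with $z(0)=0$. Put $W=-rz_r$. For $\epsilon=0$ we have $z=-2\ln(1+r^2/8)$, so that $3<W(8)<4$ and $64e^{z(8)}<1$. By continuous dependence these inequalities persist for small $\epsilon>0$. For $r>8$ we then have $W>3$, hence
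$$
e^z\leq8r^{-3}\quad\text{and}\quad W_r\leq8r^{-2}+\epsilon r^{1-q}W^q.
$$
If also $6^q\epsilon<q-2$, integration shows that $W$ never reaches $6$. Thus $z$ is entire and $z=O(\ln r)$ at infinity. With $\lambda^{q-2}=\epsilon/m$, the function
$$
u(x)=z\Big(\lambda\sqrt{x_1^2+x_2^2}\Big)+2\ln\lambda
$$
is a nonconstant solution of \eqref{E} in $\R^N$.

A bound $|\nabla u|\leq C(N,q,m)|x|^{-\frac1{q-1}}$ valid for all $r_0$, applied to the translates of $u$, would force $\nabla u=0$. So the term $1$ in \eqref{rem} is needed. If $N\geq3$, then $\liminf|x|^2e^u=0$ and $|x|^\beta u\to0$ at infinity. So the upper bound on $|x|^2e^u$ cannot be dropped from Theorem \ref{T3}.

\end{document}
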